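# Big Ramsey degrees of the ordinals below $\omega^\omega$ by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland, Gasarch, Hurtig and Rust determined the big Ramsey degrees $T(n,\alpha)$ of all ordinals $\alpha<\omega^\omega$. We give a short proof of their theorem. One induction yields both the upper and the lower bound, without classifying the finite subsets of $\alpha$ and without assuming Ramsey's theorem. We also obtain a closed formula, which shows that $T(n,\alpha)$ is a polynomial in the coefficients of the Cantor normal form of $\alpha$.

## 1. Introduction

Let $X$ be a linear order and $n\in\mathbb N=\{0,1,2,\dots\}$. The *big Ramsey degree* $T(n,X)$ is the least $t$ with the following property: for every finite colouring of the $n$-subsets of $X$, there is $H\subseteq X$ with $H\cong X$ whose $n$-subsets receive at most $t$ colours.

### Previous results

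Ramsey's theorem [4] says that $T(n,\omega)=1$. The finiteness of $T(n,\omega^d)$ is classical; see [6, Theorem 7.2.7] for pairs. Galvin computed $T(n,\omega^2)$ in unpublished work reported in [3], where it is noted that his method extends to $\omega^d$. Huschenbett and Liu [2] computed $T(2,\alpha)$ for all $\alpha<\omega^\omega$. Mašulović and Šobot [3] proved that, for countable $\alpha$ and $n\ge2$, the degree $T(n,\alpha)$ is finite exactly when $\alpha<\omega^\omega$. They also computed it for $\omega+k$ and $\omega k$.

Boyland, Gasarch, Hurtig and Rust found all the finite values. For $\alpha=\omega^dk_d+\dots+\omega k_1+k_0$, their main theorem [1, Theorem 10.10] is

$$T(n,\alpha)=\sum_{p=0}^{nd}S_p(n,\alpha).$$

The numbers $S_p$ count objects called *general colouring rules*, and are determined as follows [1, Lemmas 8.1, 9.1, 10.6 and 10.7]. For finite $k$, we have $S_0(n,k)=\binom kn$, and $S_p(n,k)=0$ for $p\ge1$. For $d\ge1$, the number $S_0(n,\omega^dk)$ is $1$ if $n=0$ and $0$ otherwise, and

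$$S_p(n,\omega^dk)=k\sum_{m=1}^{n}\sum_{a=0}^{p-1}\binom{p-1}{a}S_a(m,\omega^{d-1})\,S_{p-1-a}(n-m,\omega^dk)\qquad(p\ge1),\tag{1}$$

$$S_p(n,\omega^dk+\beta)=\sum_{m=0}^{n}\sum_{a=0}^{p}\binom{p}{a}S_a(m,\omega^{d}k)\,S_{p-a}(n-m,\beta)\qquad(\beta<\omega^d).\tag{2}$$

In [1], the case $d=1$ of (1) is listed in solved form: $S_p(n,\omega k)$ is $k^n$ if $p=n$ and $0$ otherwise.

### Statement

We describe the answer by a solitaire game. A *position* is a finite list

$$s=\big((d_1,n_1),\dots,(d_r,n_r)\big)$$

of pairs of natural numbers. Pile $i$ lies at level $d_i$ and holds $n_i$ indistinguishable chips.

A *move* $(i,m)$, where $d_i\ge1$ and $1\le m\le n_i$, takes $m$ chips from pile $i$ and makes them a new last pile at level $d_i-1$. Write $s^{i,m}$ for the resulting position. A *play* is a sequence of moves, possibly empty, after which every chip is alone in a pile at level $0$. Each move lowers the *weight* $\sum_i d_in_i$, so the number $W(s)$ of plays from $s$ is finite.

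For $\alpha=\omega^dk_d+\dots+k_0$, fix a list of piles with $k_j$ of them at level $j$. Let $W_p(n,\alpha)$ be the number of ways to distribute $n$ chips among these piles and then make a play of $p$ moves.

**Theorem.** *Let $n\in\mathbb N$ and $\alpha=\omega^dk_d+\dots+\omega k_1+k_0$. Then:*

**(a)** $T(n,\alpha)=\sum_{p=0}^{nd}W_p(n,\alpha)$.

**(b)** $W_p(n,\alpha)=S_p(n,\alpha)$ *for every $p$.*

**(c)** *If $\Delta_j$ denotes the forward difference operator in the variable $k_j$, then*

$$T(n,\alpha)=\sum_{p=0}^{nd}\big(k_1\Delta_0+k_2\Delta_1+\dots+k_d\Delta_{d-1}\big)^p\binom{k_0}{n}.$$

### What is new

Parts (a) and (b) together are the main theorem of [1]. The proof is new, as is formula (c), to my knowledge.

The only earlier proof of the full theorem that I know is the one in [1]. It defines colouring rules by a list of conditions on base-$\omega$ digits, and then takes four steps:

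1. It enumerates the rules.
2. It constructs copies of $\alpha$ in which every $n$-set obeys a rule.
3. It applies Ramsey's theorem to $nd$-sets of digits.
4. It realises every rule in every copy of $\alpha$.

These steps are carried out for $\omega^d$, then for $\omega^dk$, and then for general $\alpha$.

Our proof is one induction based on the identity $\omega^d=\omega^{d-1}+\omega^d$. It needs no digits or rules, and uses only the pigeonhole principle and elementary ordinal addition.

The upper bound is modelled on the textbook proof of Ramsey's theorem, to which it reduces when $\alpha=\omega$. The lower bound uses Sierpiński's idea [5] of colouring by an auxiliary enumeration. A move of the game corresponds to the step by which rules are counted in [1]. The simplification comes from performing that step on the ordinal itself.

Section 2 proves (a), and Section 3 proves (b) and (c). The appendix, which is not needed for the Theorem, identifies plays with colouring rules.

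## 2. Proof of (a)

Say that a set $H$ is *full in* a well-ordered set $A$ if $H\cap A\cong A$. We need two standard facts.

**Lemma.**

1. *If $A=I_0+I_1+\cdots$ and every $I_q$ has type $\omega^{d}$, then $H$ is full in $A$ if and only if it is full in infinitely many $I_q$.*
2. *If $A=A_1+\dots+A_r$, with types $\omega^{d_1}\ge\dots\ge\omega^{d_r}$, then $H$ is full in $A$ if and only if it is full in every $A_i$.*

*Proof.* Both "if" directions are clear. For the converses, recall that a finite sum of ordinals below $\omega^d$ is below $\omega^d$, and that $\gamma+\omega^d=\omega^d$ for $\gamma<\omega^d$.

For the first, suppose that $H$ is full in no $I_q$ with $q\ge N$. Then $H\cap(I_N+\dots+I_M)$ has type below $\omega^d$ for every $M\ge N$. So $H\cap A$ has type at most $\omega^d(N+1)<\omega^{d+1}$.

For the second, suppose that $H\cap A_i$ has type $\gamma<\omega^{d_i}$. Let $j$ be the last index with $d_j=d_i$. The type of $H\cap A$ is at most

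$$\omega^{d_1}+\dots+\omega^{d_{j-1}}+\big(\gamma+\omega^{d_{j+1}}+\dots+\omega^{d_r}\big)<\omega^{d_1}+\dots+\omega^{d_j}.\qquad\square$$

Let $s=((d_1,n_1),\dots,(d_r,n_r))$ be any position.

- A *board* for $s$ is a set $A$ partitioned into well-ordered *blocks* $A_1,\dots,A_r$ of types $\omega^{d_1},\dots,\omega^{d_r}$. No order between the blocks is assumed.
- A *copy* of $A$ is a subset that is full in every block. It is again a board for $s$.
- An *$s$-set* is a subset of $A$ with exactly $n_i$ points in $A_i$ for each $i$.

If $d_i\ge1$, the *head* of $A_i$ is its initial segment $I$ of type $\omega^{d_i-1}$. The remainder $A_i\setminus I$ still has type $\omega^{d_i}$. To *cut off* the head is to declare $I$ a separate last block. Sorting sets by the number $m$ of points they have in $I$ gives the key observation:

> $(*)$ The $s$-sets that meet $I$ are exactly the $s^{i,m}$-sets of the cut board, for $1\le m\le n_i$.

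**Proposition.** *Let $A$ be a board for $s$.*

**(U)** *Every finite colouring of the $s$-sets takes at most $W(s)$ values on some copy of $A$.*

**(L)** *Some colouring of the $s$-sets with $W(s)$ colours takes all $W(s)$ values on every copy of $A$.*

*Proof.* We use induction on the weight of $s$.

If the weight is $0$, then $n_i>0$ only for one-point blocks, and these lie in every copy. If every $n_i\le1$, there is one $s$-set and one play, the empty one. Otherwise there is no $s$-set and no play. Both claims follow.

Now suppose that the weight is positive. Let $D=\{i:d_i\ge1\}$. Sorting plays by their first move gives

$$W(s)=\sum_{i\in D}w_i,\qquad\text{where }w_i=\sum_{m=1}^{n_i}W(s^{i,m}).$$

Fix a sequence $i_0,i_1,\dots$ in $D$ in which each element of $D$ occurs infinitely often.

**(U)** Put $R_0=A$. At stage $q$ we have a copy $R_q$ of $A$. Let $i=i_q$, and cut off the head of the $i$th block of $R_q$. Apply the induction hypothesis to $s^{i,1},\dots,s^{i,n_i}$ in turn, each time passing to a copy inside the previous one.

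Write the resulting copy of the cut board as $I_q\cup R_{q+1}$. Here $I_q$ is what remains of the head, and has type $\omega^{d_i-1}$. The rest, $R_{q+1}\subseteq R_q$, is a copy of $A$ whose $i$th block lies above $I_q$. Let $C_q$ be the set of colours of the $s$-sets in $I_q\cup R_{q+1}$ that meet $I_q$. By $(*)$, $|C_q|\le w_i$.

There are only finitely many sets of colours. So for each $i\in D$ we can select infinitely many stages $q$ with $i_q=i$ for which $C_q$ is one and the same set $C^i$. Let $H$ be the union of the one-point blocks of $A$ and all the selected sets $I_q$. For $i\in D$, the set $H\cap A_i$ has type $\omega^{d_i-1}\cdot\omega=\omega^{d_i}$, so $H$ is a copy of $A$.

Since the weight is positive, every $s$-set $e\subseteq H$ meets some selected $I_q$. For the least such $q$ we have $e\subseteq I_q\cup R_{q+1}$, so the colour of $e$ lies in $C^{i_q}$. Hence at most $\sum_{i\in D}w_i=W(s)$ colours occur on $H$.

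**(L)** Run the same process without shrinking. That is, put $R_0=A$, let $I_q$ be the head of the $i_q$th block of $R_q$, and put $R_{q+1}=R_q\setminus I_q$. For each $i\in D$, the sets $I_q$ with $i_q=i$ partition $A_i$ into consecutive intervals of type $\omega^{d_i-1}$. For $i=i_q$ and $1\le m\le n_i$, the induction hypothesis gives a colouring $\chi_{q,m}$ as in (L) of the $s^{i,m}$-sets of the cut board $I_q\cup R_{q+1}$. Take its colours to be $1,\dots,W(s^{i,m})$.

Given an $s$-set $e$, let $q$ be least such that $e$ meets $I_q$, and let $m=|e\cap I_q|$. Then $e\subseteq R_q$, so by $(*)$ we may define

$$\chi(e)=\big(i_q,\ m,\ \chi_{q,m}(e)\big).$$

The number of available colours is $\sum_{i\in D}w_i=W(s)$.

Let $H$ be a copy of $A$, and fix a move $(i,m)$. By part 1 of the Lemma, $H$ is full in some $I_q$ with $i_q=i$, and it is also full in every block of $R_{q+1}$. Thus $H\cap R_q$ is a copy of the cut board $I_q\cup R_{q+1}$, and $\chi_{q,m}$ takes all its values there. By $(*)$, every available colour of the form $(i,m,c)$ occurs on $H$. $\square$

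To deduce (a), write $\alpha=\omega^{d_1}+\dots+\omega^{d_r}$ with $d_1\ge\dots\ge d_r$, and take the summands as blocks. By part 2 of the Lemma, the copies of this board are exactly the subsets of type $\alpha$. Every $n$-subset of $\alpha$ is an $s$-set for exactly one of the finitely many positions $s$ with levels $d_1,\dots,d_r$ and $n$ chips.

Applying (U) to these positions in turn gives $T(n,\alpha)\le\sum_sW(s)$. Combining the colourings from (L), with disjoint sets of colours, gives $T(n,\alpha)\ge\sum_sW(s)$. Each of these positions has weight at most $nd$, so its plays have at most $nd$ moves. This proves (a). $\square$

## 3. Counting the plays

**Proof of (b).** A play with no moves requires the $n$ chips to start on distinct piles at level $0$. So $W_0(n,\alpha)=\binom{k_0}{n}$. If $\alpha$ is finite, no move is possible. These two facts give the initial values of $S_p$.

If the piles are divided into two groups, a play is just an interleaving of a play from each group. Plays of lengths $a$ and $p-a$ have $\binom pa$ interleavings. This gives (2), with $m$ the number of chips in the first group.

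For $\alpha=\omega^dk$, the first move takes $m\ge1$ chips from one of $k$ piles. It leaves a pile of $m$ chips at level $d-1$ and an arbitrary distribution of $n-m$ chips on the $k$ old piles. The other $p-1$ moves interleave plays from these two groups. This gives (1). $\square$

**Proof of (c).** Fix $n$ and $d$, and write $W_p(n,\alpha)=f_p(\mathbf k)$, where $\mathbf k=(k_0,\dots,k_d)$. Let $\mathbf e_j$ be the unit vector of the coordinate $k_j$.

Count the distributions and plays of $p+1$ moves whose first move is from a given pile at level $j\ge1$. After that move we have an arbitrary distribution of $n$ chips on the old piles and one *nonempty* extra pile at level $j-1$. This distribution determines both the original one and the move.

If the extra pile were allowed to be empty, the count would be $f_p(\mathbf k+\mathbf e_{j-1})$. An empty pile takes no part in a play, so the empty case contributes $f_p(\mathbf k)$. There are $k_j$ piles at level $j$, and therefore

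$$f_{p+1}(\mathbf k)=\sum_{j=1}^dk_j\big(f_p(\mathbf k+\mathbf e_{j-1})-f_p(\mathbf k)\big)=\sum_{j=1}^dk_j\Delta_{j-1}f_p(\mathbf k).$$

Since $f_0=\binom{k_0}{n}$, part (c) follows from (a). $\square$

**Examples.** For $n=d=2$, the five terms of (c) give

$$T(2,\ \omega^2k_2+\omega k_1+k_0)=\binom{k_0}{2}+k_0k_1+(k_1^2+k_0k_2)+(3k_1k_2+k_2)+3k_2^2.$$

In particular, $T(2,\omega^2)=4$ and $T(2,\omega^2+\omega)=8$. Likewise $T(3,\omega^2)=1+10+15=26$ and $T(2,\omega^3)=1+3+10=14$, in agreement with the table in [1].

For $d=1$, the formula reads

$$T(n,\omega k_1+k_0)=\sum_{p=0}^n k_1^{\,p}\binom{k_0}{n-p}.$$

A subset of $\mathbb Z$ is isomorphic to $\mathbb Z$ exactly when it is infinite in both halves. Hence we also recover $T(n,\mathbb Z)=T(n,\omega\cdot2)=2^n$, as in [1, 3].

## Appendix. Plays and colouring rules

We check that plays correspond bijectively to the general colouring rules of [1]. So the theorem is also recovered in the form "$T(n,\alpha)$ is the number of rules".

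Write a point in the $i$th block of $\alpha$ as a *word* $(i;a_1,\dots,a_{d_i})$, listing its base-$\omega$ digits within that block, most significant first. A *node* of a set of words is a prefix of one of them that contains at least one digit.

A rule of size $p$ [1, Definition 10.1] prescribes the blocks of $n$ points and the relative order of their digits, which take $p$ distinct values. Normalise these values to $1,\dots,p$. A rule is then a set of $n$ words, using exactly the digits $1,\dots,p$, such that:

- **(i)** the digits strictly increase along each word;
- **(ii)** distinct nodes end in distinct digits.

Condition (i) is criterion 3 of that definition. Condition (ii) combines criteria 2, 4, 5 and 6. Criterion 1 only fixes a numbering of the points.

This reading makes two corrections to the printed definition, both required by the recurrences of [1]. First, points in the finite part of $\alpha$ have no digits, so criterion 1 must be read as treating them as distinct and unordered. Second, the clause "$b_i\ne b_{i'}$" in criterion 6 must be dropped. It would exclude every pair meeting both summands of $\omega^2+\omega$, leaving $5$ rules where (2) gives the correct value $8$.

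Given a distribution and a play of $p$ moves, name the $i$th initial pile $(i)$. If move $q$ takes chips from the pile named $u$, name the new pile $u^\frown q$. The names of the $n$ final nonempty piles are words satisfying (i) and (ii). Every digit $q$ is used, because the chips taken in move $q$ end in piles whose names extend $u^\frown q$. So these words form a rule of size $p$.

Conversely, given a rule of size $p$, put one chip on pile $(i)$ for each word in block $i$. By (ii), each $q\in\{1,\dots,p\}$ ends exactly one node $u^\frown q$. At move $q$, take the chips whose words extend $u^\frown q$ from pile $u$ to a new pile $u^\frown q$. By (i), those chips have already reached $u$. Each chip ends alone in the level-$0$ pile named by its word, so this is a play.

In any play, the number of chips with which a pile starts equals the number of final words extending its name. Hence the two constructions are mutually inverse. $\square$
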